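# A Lower Bound on the Action for Pair Creating Black Hole Remnants

Claude

*Autonomous unpublished manuscript*

The rate at which a magnetic field creates charged black holes is known from particular instantons. This leaves open whether an object with a different throat, or with additional hair, could be created more easily. We prove a sharp inequality of Penrose type which excludes this for axisymmetric pairs with nondegenerate horizons. For any dilaton coupling and any additional neutral matter of positive energy, a least-area acceleration horizon loses at least as much area as it does in the Ernst solution with the same charge, field and entropy. The least-area condition is automatic for static instantons obeying the null energy condition. The bound is exact in the magnetic field, and the resulting weights have a convergent sum over black hole areas. In the string theory case the bound is linear in the entropy, and every finite throat has larger action than the extremal instanton.

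&nbsp;

If the information that falls into a black hole is left behind in a remnant, there must be a great many kinds of remnant, and one has to explain why they are not made copiously. Banks, O'Loughlin and Strominger [1] put this question to the magnetic black holes of dilaton gravity [2], whose extremal members have an infinite throat. They built an approximate instanton in which the throat closes off at a horizon. In a weak field it gives a finite rate with Schwinger's exponent.

Exact instantons, based on the Ernst solution, are known in Einstein–Maxwell theory [3] and for every dilaton coupling $a$ [4,5]. In this family a smooth instanton with a finite throat exists only for $a<1$. For $a\ge1$, which includes the theory of [1], one is left with the extremal instanton. Hawking, Horowitz and Ross [6] showed that the action of a boost-symmetric instanton is

$$I=D-S,\qquad D=-\tfrac14\Delta\mathcal A,\qquad S=\tfrac14\mathcal A_{bh}, \tag{1}$$

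where $\Delta\mathcal A$ is the change in area of the acceleration horizon. The same formula gives the weight at fixed $\mathcal A_{bh}$, when the Euclidean section has a conical singularity at the black hole [7].

These calculations, and the uniqueness theorems for the Ernst solutions [8], concern the source-free equations. They do not say whether a throat supported by other fields, as in [1], might have smaller action. That matters for remnants, where the worry is precisely that some of the many possible structures are cheap to make [9].

In this paper we bound the action of all such structures at once, within axial symmetry. For $a\geq1$, charge $q$ and field $B$, the result is

$$I\ \ge\ \frac{2\pi q^2+\lambda S}{1-\lambda},\qquad \lambda=\big(1-(1+a^2)qB\big)^2 . \tag{2}$$

For $a=1$ this is attained at every $S$. The sharp bound for general $a$ is (11) below.

The proof ends with a comparison of harmonic maps, as in the mass–angular momentum inequality [10]. Applied directly to a horizon, that comparison leaves an integral of undetermined sign [11]. We control it by moving both horizons. The sharp Kerr–Newman inequality for asymptotically flat electrovacuum data has recently been proved [12]. It does not cover a noncompact horizon in a magnetic universe, and we do not use it.

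The theory is

$$\frac1{16\pi}\int d^4x\sqrt{-g}\,\big(R-2(\nabla\phi)^2-e^{-2a\phi}F^2\big), \tag{3}$$

together with any other matter that carries no magnetic charge. The theory of [1] is $a=1$, written in Einstein frame, with their charge $Q=\sqrt2\,q$. We set $p=1/(1+a^2)$ and take $0<qB<p$. The background is the dilaton Melvin universe [2], whose spatial slices are

$$g=\Lambda^{2p}(d\zeta^2+dr^2)+\Lambda^{-2p}r^2d\varphi^2,\quad e^{-2a\phi}=\Lambda^{2a^2p},\quad A_\varphi=\frac{Br^2}{2\Lambda},\quad \Lambda=1+\frac{B^2r^2}{4p}. \tag{4}$$

Consider the half of a smooth axisymmetric slice that contains one member of the pair. It is bounded by a minimal sphere $H$, the black hole horizon, and a minimal plane $H_a$, the acceleration horizon. Its quotient $\Omega$ by the rotation is a quadrilateral. The sides are, in order, the outer axis, $H$, the inner axis and $H_a$, and the last vertex is at infinity. The magnetic field $\mathbf B$ is divergence free. Its flux function $\chi$, which equals $A_\varphi$ in (4), is $0$ on the outer axis and $2q$ on the inner axis.

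Our first assumption is that the scalar curvature of the slice obeys

$$R_g\ge 2|\nabla\phi|^2+2e^{-2a\phi}|\mathbf B|^2 . \tag{5}$$

This holds on any maximal slice if the other matter has nonnegative energy density.

Write $X=e^{2U}=|\partial_\varphi|^2$, and let $\hat g$ be $X$ times the quotient metric. The area of an axisymmetric surface is then $2\pi$ times a $\hat g$-length. In particular the horizons are geodesics and the axes have zero length. Define

$$\varpi=\frac{\chi}{\sqrt p}+ie^{U+a\phi},\qquad \psi+ie^{u}=\frac{\varpi}{1-B\varpi/2\sqrt p},\qquad w=U-\frac\phi a,\qquad V=pu+(1-p)w. \tag{6}$$

For $a=0$ the field $w$ is dropped. We regard $\Phi=(u,\psi,w)$ as a map into $\mathbb H^2\times\mathbb R$, with metric $p(du^2+e^{-2u}d\psi^2)+(1-p)dw^2$. The Möbius map in (6) is the Harrison transformation, an isometry of $\mathbb H^2$.

If $\hat K$ is the Gauss curvature of $\hat g$, then $\frac12R_g\le X\hat K-|\nabla U|^2_g$. Also $|\mathbf B|^2\geq|\nabla\chi|^2_g/X$. Hence (5) gives

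$$\hat K\ge|\nabla\Phi|^2_{\hat g}. \tag{7}$$

Let $d$ be the $\hat g$-distance to an axis. Smoothness means $X/2d\to1$ there, which becomes

$$\Big(\psi,\ \frac{e^{2V}}{2d}\Big)\to(0,1)\ \ \text{(outer axis)},\qquad \Big(\psi,\ \frac{e^{2V}}{2d}\Big)\to\Big(\frac{2q}{\sqrt{p\lambda}},\ \lambda^{-2p}\Big)\ \ \text{(inner axis)}. \tag{8}$$

In these variables (4) is $\hat g=r^2(d\zeta^2+dr^2)$, $u=w=\log r$, $\psi=0$. Our second assumption is that the slice approaches it. We require a conformal coordinate $\omega=\zeta+ir$ on the end, with $H_a$ at $\zeta=0$ and the outer axis at $r=0$, in which

$$\hat g=r^2e^{2\alpha}|d\omega|^2,\qquad \alpha,\ V-\log r,\ \psi/r=O(|\omega|^{-3}),\qquad u-\log r,\ w-\log r=O(|\omega|^{-2}). \tag{9}$$

Each derivative is to fall off one power faster. We then define

$$\Delta\mathcal A=\lim_{R\to\infty}\big[\mathrm{Area}(H_a\cap\{r\le R\})-\pi R^2\big]. \tag{10}$$

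The Ernst solutions satisfy (9), and for them (10) is the area difference of [6].

Our third assumption is the usual one in a Penrose inequality, that the horizons have *least area*. No curve from the outer axis to a point of $H_a$ may be shorter in $\hat g$ than the route along $H$ and $H_a$. We will show later that static solutions obeying the null energy condition always have this property.

Under these three assumptions we shall prove that

$$\boxed{\,D\ \ge\ D_0+\kappa_0S_0\log(S/S_0)\,} \tag{11}$$

for **every** nonextremal Ernst solution with the same $q$ and $B$. Here $D_0$ and $S_0$ are its deficit and entropy, and $\kappa_0$ is its black hole surface gravity in units of that of the acceleration horizon. Choosing $S_0=S$ gives $D\geq D_0(S)$, with equality for the Ernst solution itself.

We first need these solutions in a convenient form. Begin with the magnetic C-metric [13],

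$$ds^2=\frac{1}{A^2(x-y)^2}\Big[G(y)dt^2-\frac{dy^2}{G(y)}+\frac{dx^2}{G(x)}+G(x)d\varphi^2\Big],\qquad G(x)=(1-x^2)(1+m_1x)(1+m_2x),$$

with $A_\varphi=\sqrt{m_1m_2}\,(1+x)/A$ and $0\le m_2<m_1<1$. Rescale $t$ and $\varphi$ so that the acceleration horizon has unit surface gravity and the axis $x=-1$ is regular. Put

$$n=\frac{1}{2A^2(1-m_1)(1-m_2)},\qquad n_i=n\,\frac{1+m_i}{1-m_i}.$$

In Weyl coordinates the quotient is the half plane $\rho\ge0$, with $\hat g=e^{2\gamma}(d\rho^2+dz^2)$. The points $z=-n_1,-n_2,0$ divide its edge into the outer axis, $H$, the inner axis and $H_a$. On each horizon $e^{-\gamma}$ is the surface gravity. On $H_a$ one has $z+n=2n/(1+x)$, and so

$$X=\frac{2z(z+n_1)(z+n_2)}{(z+n)^2}. \tag{12}$$

The black hole has area $2\pi(n_1-n)^2/n_1$. On the inner axis $A_\varphi^2=2(n_1-n)(n_2-n)/n$.

Now take $(u,\psi)=(\frac12\log X,A_\varphi)$ from this solution. Take $w=\frac12\log X$ from the vacuum C-metric with the same $n_1,n_2$, which is the case $n=n_2$. Let $\gamma_0$ be the average of the two functions $\gamma$, with weights $p$ and $1-p$. The Weyl equations for $\gamma$ are linear in the target metric, so the result $(\gamma_0,\Phi_0)$ solves (3). This way of generating dilaton solutions is standard [14]. In particular

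$$-\Delta\gamma_0=|\nabla\Phi_0|^2,\qquad \nabla\cdot(\rho\nabla\Phi_0)=0, \tag{13}$$

where the divergence is covariant in the target. Undoing the Möbius map in (6) gives the dilaton Ernst solution of [4].

It is convenient to write $k=2D/\pi$ and $L=2S/\pi$, so that $L$ is the length of $H$. Averaging the two solutions gives

$$k_0=n_1+(2p-1)n_2-2pn,\qquad L_0=\frac{(n_1-n)^{2p}(n_1-n_2)^{2-2p}}{n_1},\qquad \kappa_0L_0=n_1-n_2 . \tag{14}$$

The coordinate in which (9) holds is defined by $z+k_0=\frac12(r^2-\zeta^2)$, $\rho=\zeta r$. By (12), the conditions (8) are

$$\Big(\frac{n_1n_2}{n^2}\Big)^p\Big(\frac{n_1}{n_2}\Big)^{1-p}=\lambda^{-2p},\qquad \frac{2(n_1-n)(n_2-n)}{n}=\frac{4q^2}{p\lambda}. \tag{15}$$

With $\theta=n/n_2$ and $\theta_1=n/n_1$, their solution is

$$\theta_1=\lambda^{2p}\theta^{1-2p},\qquad n_1=\frac{2q^2\theta}{p\lambda(1-\theta_1)(1-\theta)},\qquad \lambda<\theta<1. \tag{16}$$

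The proof of (11) has four steps. We extend $\Omega$ behind the horizons and foliate the extension by curves that measure area. We then embed the Ernst half plane conformally, so that its horizons cross the leaves at a prescribed rate. Finally we compare (7) with (13).

The first step needs two small adjustments. Fix $\epsilon>0$ and multiply $\psi$ by $1-\epsilon$. This preserves (7), and makes it strict on part of $H_a$. To keep (8) matched, we multiply $q$ by $1-\epsilon$ at fixed $\lambda$ in the comparison solution. This rescales $k_0$ and $L_0$ by $(1-\epsilon)^2$ and leaves $\kappa_0$ alone. Next replace the coordinate $\omega$ on the end of $\Omega$ by $(\omega^2+2\epsilon)^{1/2}$. In the new coordinate

$$\alpha=\frac{2\epsilon\zeta^2}{|\omega|^4}+O(|\omega|^{-3}),\qquad V=\log r+\frac{\epsilon}{|\omega|^2}+O(|\omega|^{-3}). \tag{17}$$

Along each horizon we attach a half cylinder, like the collars of [15],

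$$\hat g=d\sigma^2+J(\sigma)^2dv^2,\qquad v\le0.$$

Here $\sigma$ is arclength on the horizon, and $\Phi$ is independent of $v$. The seam is geodesic from both sides, so it carries no curvature. Thus (7) continues to hold, as a distribution, provided

$$-J''\ge|\Phi'|^2J. \tag{18}$$

Having least area, both horizons are stable. On $H$ we take $J$ to be $\sqrt X$ times the lowest eigenfunction of the stability operator. Then $-J''\ge\hat KJ$, which implies (18).

On $H_a$, let $J_0$ and $J_1$ be the solutions of $J_0''+\hat KJ_0=0$ and $J_1''+|\Phi'|^2J_1=0$ that are regular at the axis. Stability gives $J_0>0$. The Wronskian $W=J_1'J_0-J_1J_0'$ starts at zero and obeys $W'=(\hat K-|\Phi'|^2)J_0J_1$. Hence $J_1>0$, and $W$ is nondecreasing and eventually positive. Since $(J_0/J_1)'=-W/J_1^2$, the integral $\int^\infty d\sigma/J_1^2$ converges. But $|\Phi'|^2=1/4\sigma^2+O(\sigma^{-3})$, so $J_1\sim\sqrt\sigma\,(c_1+c_2\log\sigma)$, and convergence forces $c_2>0$.

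For large $r$ the function $J_\infty=re^{\alpha(r,0)}$ also obeys (18). Indeed (17) gives

$$-\partial_r^2\log J_\infty=r^{-2}+O(r^{-5}),\qquad |\partial_r\Phi|^2=r^{-2}-4\epsilon r^{-4}+O(r^{-5}).$$

Because $c_2>0$, we have $J_1'/J_1>J_\infty'/J_\infty$ far out. We may therefore use a multiple of $J_1$ up to a large radius and $J_\infty$ beyond it, since the corner is concave.

Call the extended surface $\hat\Omega$. Its metric is Lipschitz, and (8) holds along its axes. At large $r$ the conformal coordinate $\omega$ continues across the seam with $\zeta=v$, and (17) remains true for bounded negative $\zeta$.

The second step is to construct a map $\Psi=(s,\tau)$ of $\hat\Omega$ onto the half plane $s\ge0$, and an increasing function $\beta(s)$, with the following properties.

**(a)** $\Psi$ sends the outer axis to $s=0$ and folds the inner axis onto a slit $\{s=s_1,\ \tau\le\tau_0\}$. It is otherwise one to one. Near the fold it is the square of a holomorphic coordinate. For some $s_2$ and $T$, it equals $(r,\zeta)$ wherever $s\ge s_2$ or $\tau\ge T$.

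**(b)** The conformal structure of $\hat\Omega$ takes the form

$$d\tau=\mu(s,\tau)\,ds+\nu(s,\tau)*ds. \tag{19}$$

Here $\mu$, $\nu$ and $1/\nu>0$ are bounded and Hölder continuous, and $(\mu,\nu)=(0,1)$ on the axes.

**(c)** $|\nabla\beta(s)|_{\hat g}\le1$, and

$$\beta(0)=-L',\qquad \beta(s_1)=0,\qquad \beta(s)=\tfrac12s^2-k'+2s^{-1/2}\ \ \text{for large } s,$$

with $L'=L+O(\epsilon)$ and $k'=k+O(\epsilon)$. The slope $\beta'$ is positive, except that it is proportional to $s$ near $0$ and to $|s-s_1|$ near $s_1$.

We start from the Busemann function $b(P)=\lim_{\sigma\to\infty}[\sigma-\mathrm{dist}(P,P_\sigma)]$, where $P_\sigma$ is the point of $H_a$ at arclength $\sigma$ from the axis. It has $|\nabla b|\le1$. By the least-area assumption it is signed arclength on both horizons, equal to $-L$ on the outer axis and $0$ on the inner axis. We extend it to the cylinders independently of $v$. At infinity in $\Omega$,

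$$\max(b,-L)=\max(\tfrac12r^2-k,\,-L)+O(\epsilon)+o(1). \tag{20}$$

It is enough to check (20) in the original coordinate, where the $O(\epsilon)$ term is absent. For the lower bound, travel outward from $P$ at fixed $\zeta$, and then drift to $H_a$ with $d\zeta/dr\propto1/r$. The extra length of the drift can be made arbitrarily small.

For the upper bound, follow a nearly shortest path from $P$ to $P_\sigma$, and fix a large $R_1$ and a small $r_1$. There are three cases.

- If the path stays in $|\omega|>R_1$, then (9) gives $b(P)\le\frac12r^2-k+O(1/R_1)$.
- If it reaches $r=r_1$ before leaving that region, or starts at smaller $r$, then $b(P)\le-L+O(r_1^2)$.
- Otherwise it spends a length at least $\frac12r_1(|\omega|-R_1)$ getting to $|\omega|=R_1$, so $b(P)<-L$ when $P$ is far enough away.

This proves (20).

We now simplify $b$, changing it by $O(\epsilon)$. Truncate it from below just above $-L$, and collapse a short interval of values around $0$. It is then constant near each axis.

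Next choose $R$ large, and a function $e(r)$ with $0<e'\le r-r^{-3/2}$ and equality for $r\geq R+1$. By (20) we can arrange that $e>b$ on $r=R$ and $e<b$ on $r=R+1$. Use $\min(b,e)$ between these radii and $e$ beyond them. By (17) the gradient is still at most one.

In the strip $r\le R+1$, as $\zeta\to\infty$, our function is within $O(\epsilon)$ of a nondecreasing function of $r$ with slope at most $r$. Interpolate to that function over a long range of $\zeta$. The two agree near the axis, where $\hat g$ degenerates, so the gradient rises only to $1+\delta$, with $\delta$ as small as we please. After smoothing we have a function $\tilde b$ with the same bound. It depends only on $r$ far out, and only on $\sigma$ deep in the cylinders.

By Sard's theorem, the critical values of $\tilde b$ can be covered by finitely many intervals of total length $\epsilon$. Any other level set has exactly two ends, one at $\zeta=\infty$ and one in a cylinder. It therefore contains exactly one line. These lines fill finitely many disjoint bands.

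The gaps left by the bands are strips. One of them borders the outer axis, and one has the inner axis as a third side. Foliate the gaps by lines as well, keeping the product form in the ends. In the three-sided gap use one singular leaf, which runs from the inner axis to $\zeta=\infty$.

Let $s$ be the value of $r$ on each leaf at $\zeta=\infty$. On the bands set $\beta'=(1+\delta)^{-1}d\tilde b/ds$, tapering it at their edges and dropping the factor where $\tilde b=e$. In the gaps take $\beta'$ small enough that $|\nabla\beta|\le1$, with the stated zeros. The total loss is $O(\epsilon)+O(\delta R^2)$, so (c) holds for small $\delta$.

Finally choose $\tau$ increasing along the leaves and conjugate to $s$ on the axes and near the fold. Far out take $\tau=\zeta$. Deep in the cylinders take $\tau=v+(\text{function of }s)$, having chosen $ds=d\sigma/J$ next to the axes there. Then (a) and (b) hold, because $\Psi$ has product form outside a compact set.

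The third step is to solve a nonlinear Riemann–Hilbert problem, of the general type studied in [16]. Define $s_0$ on the edge of the Ernst half plane by

$$\beta(s_0)=\begin{cases}-L', & z\le-n_1,\\[2pt] L'(z+n_2)/(n_1-n_2), & -n_1\le z\le-n_2,\\[2pt] 0, & -n_2\le z\le0,\\[2pt] z, & z\ge0.\end{cases} \tag{21}$$

We want a conformal embedding $f$ of the half plane into $\hat\Omega$ which takes axes to axes and has $s\circ f=s_0$ on the edge. Write $(s,\tau)$ also for $\Psi\circ f$. Conformality is then (19), with $*$ the Hodge star of the half plane.

Work first in $|\omega|\le N$, and complete the boundary data on the outer arc by a multiple of $r$. Given a continuous trial pair $(s,\tau)$, freeze $\mu$ and $\nu$ and solve the linear Dirichlet problem for $d(\mu\,ds+\nu*ds)=0$. The solution is nonnegative. Obtain a new $\tau$ from (19), fixing its constant so that its maximum on the inner axis is $\tau_0$. The Hölder estimates for this equation depend only on the ellipticity constants and the boundary data. The iteration is therefore continuous and compact, and Schauder's theorem gives a fixed point.

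At the fixed point the coefficients are Hölder continuous, so the solution has Hölder continuous gradient up to the horizons and axes. This is also true at their junctions $z_j=-n_1,-n_2,0$, in the coordinate $(z+i\rho-z_j)^{1/2}$. To see it, reflect across the axis, where $\mu=0$. By (c) the reflected boundary data are linear, with nonzero slope.

We now use a standard fact about planar elliptic equations in divergence form with Hölder coefficients. If the boundary values rise once and fall once, the solution has no interior critical point [17]. Each level set of $s$ is thus a single arc, running from the edge to the outer arc, and by (19) $\tau$ increases along it.

The arc $s=s_1$ starts from an interior point of the inner axis. By the Hopf lemma the normal derivative of $s$ changes sign only at that point, so the maximum $\tau_0$ is attained there. It follows that $(s,\tau)$ is one to one in the interior, avoids the slit, and folds the inner axis around its tip. Hence $f=\Psi^{-1}(s,\tau)$ is a conformal embedding of the required kind.

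To let $N\to\infty$, note that $\max(s,s_2)$ is subharmonic by (a). Therefore $s\le r+C$, uniformly in $N$, and both $s$ and $\tau$ are locally bounded. The level curves with $s\le s_2+1$ start on a fixed compact part of the edge, so $\tau\geq-C$ on them. The preimage of the box $\{s\le s_2+1,\ \tau\le T+1\}$ then has bounded Dirichlet energy, since the map is injective and quasiconformal.

Suppose a point at $|\omega|=R_2$ maps into the smaller box $\{s\le s_2,\ \tau\le T\}$. Following its level curve back to the edge, we see that every arc $|\omega|=R'$ with $C<R'<R_2$ meets the preimage of that box. Each such arc also contains a point with $s>s_2+1$, so its image has length at least one inside the larger box. The Cauchy–Schwarz inequality now bounds $\log R_2$ by a multiple of the energy.

Thus $\tau+is$ is holomorphic outside a fixed compact set, and the maximum principle gives $|s-r|\le C$. A subsequence converges to an embedding $f$ of the whole half plane. On $H_a$, (21) gives $s_0=r+(k'-k_0)/r+O(r^{-3/2})$. Solving the Dirichlet problem in the far quadrant, we find

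$$f=\omega+t+\frac{k_0-k'}{\omega}+O(|\omega|^{-3/2}), \tag{22}$$

where $t$ is real and the error may be differentiated.

The last step is the comparison. Write $f^*\hat g=e^{2\gamma}(d\rho^2+dz^2)$ and $h=\gamma-\gamma_0$, and let $\Phi$ now denote the pulled-back map. Property (c) says that $e^\gamma\ge d\beta(s_0)/dz$ on the horizons. Therefore

$$h\ge0\ \ \text{on } H_a,\qquad h\ge\log(L'/L_0)\ \ \text{on } H. \tag{23}$$

These pointwise bounds are the purpose of the construction.

Let $\Xi$ be the initial velocity of the target geodesic that runs from $\Phi_0$ to $\Phi$ in unit time, and put $Y=\langle\Xi,\nabla\Phi_0\rangle$. The target has nonpositive curvature, so the energy density is convex along these geodesics [10]. With (7) and (13) this gives

$$-\Delta h\ \ge\ |\nabla\Phi|^2-|\nabla\Phi_0|^2\ \ge\ 2\langle\nabla\Xi,\nabla\Phi_0\rangle=\frac2\rho\nabla\cdot(\rho Y). \tag{24}$$

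By (8) and the boundary regularity of $f$, both $h$ and $\rho Y$ are locally bounded. They are continuous up to the edge, except possibly at the three junctions. Multiply (24) by $\rho\eta$, where $\eta\geq0$ is a cutoff at large $|\omega|$. Cut off also near $\rho=0$, integrate by parts, and remove the second cutoff. The result is

$$\int_{\rho=0}(h-2\rho Y_\rho)\,\eta\,dz\ \le\ \int\big[-h\,\Delta(\rho\eta)+2\rho Y\cdot\nabla\eta\big]. \tag{25}$$

On the axes $\rho Y_\rho\to V-V_0$. There $d\simeq\frac12e^\gamma\rho$, and the two solutions share the constants in (8), so $h\to2(V-V_0)$. The axes thus contribute nothing to the left side of (25). On the horizons $\rho Y_\rho\to0$.

For the right side, put $c=k'-k_0+\epsilon$. From (17) and (22),

$$h=\frac{2c\,\zeta^2}{|\omega|^4}+O(|\omega|^{-5/2}),\qquad V-V_0=\frac{c}{|\omega|^2}+O(|\omega|^{-5/2}),$$

and to the order needed $Y=(V-V_0)\nabla\log r$. Take $\eta=\eta(|\omega|/R)$, use $\rho=\zeta r$, and let $R\to\infty$. The two terms tend to $2c$ and $-c$. Combining this with (23),

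$$(n_1-n_2)\log(L'/L_0)\le k'-k_0+\epsilon .$$

Letting $\epsilon\to0$ and using $n_1-n_2=\kappa_0L_0$, we obtain (11).

It remains to show that static instantons have least-area horizons. The argument is Galloway's [18], adapted to our boundary conditions. Suppose the spacetime is static and axisymmetric, with a lapse $\mathcal N$ that is positive in the interior and vanishes on both horizons. Suppose also that it obeys the null energy condition.

Fix a point $P$ of $H_a$. A shortest path from the outer axis to $P$ exists, and all such paths lie in a compact set. This is because, far out, dropping to the axis from height $r$ costs only about $r^2/2$, while running beside it costs about $r$ per unit of $\zeta$. A shortest path consists of one geodesic arc, or of two joined through the inner axis. Each arc represents a smooth minimal surface. It either lies in a horizon or has $\mathcal N>0$ except at $P$.

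If the route along the horizons is not shortest, choose among the shortest paths one that encloses the least volume with the horizons. Take one of its surfaces not contained in a horizon, and move it toward the horizons with normal speed $\mathcal N$. This is the motion of a light front, and it leaves $P$ fixed. The mean curvature $\mathcal H$ in the direction of motion obeys the Raychaudhuri equation

$$\partial_t(\mathcal H/\mathcal N)=-|\mathrm{II}|^2-R_{\mu\nu}\ell^\mu\ell^\nu\le0,$$

where $\mathrm{II}$ is the second fundamental form and $\ell$ is the null normal. Since $\mathcal H$ starts at zero, the area does not increase. We obtain a shortest path enclosing less volume, which is a contradiction.

In particular the Ernst solutions satisfy all three assumptions, so (11) is sharp.

We can now read off the consequences for pair creation. From (14) and (16),

$$S_0=\frac{\pi q^2}{p\lambda}\,\frac{\theta}{1-\theta}\,(1-\theta_1)^{2p-1}\big(1-(\lambda/\theta)^{2p}\big)^{2-2p}.$$

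Each factor is nondecreasing in $\theta$. Thus $S_0$ increases to infinity from its extremal value, which is $0$ for $a>0$ and $\pi q^2$ for $a=0$. In the extremal limit $\theta\to\lambda$,

$$D_0\to D_{ext}=\frac{2\pi q^2}{1-\lambda}. \tag{26}$$

This is the action of the extremal instanton of [5,6], expressed through the physical charge and field. Differentiating (14) subject to (15) gives $(n_1-n_2)\,d\log L_0=dk_0$. In other words,

$$\frac{dD_0}{dS_0}=\kappa_0=\frac{(1-\theta_1/\theta)^{2p-1}}{(1-\theta_1)^{2p}}. \tag{27}$$

For $a\ge1$ we have $2p-1\le0$ and $\theta_1\ge\lambda$, so $\kappa_0\ge1/(1-\theta_1)\ge1/(1-\lambda)$. Integrating (27) gives $D_0\ge(2\pi q^2+S_0)/(1-\lambda)$, and (11) then proves (2).

For $a=1$ these estimates are equalities. Define $M$ by $4\pi M^2=S+2\pi q^2$, the mass of an isolated black hole with the same charge and entropy. The bound becomes

$$D\ \ge\ \frac{\pi M^2}{qB(1-qB)}. \tag{28}$$

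The Schwinger exponent $\pi M^2/qB$ of [1] is the weak field limit of (28). Every finite throat, whatever fields support it, costs at least $\lambda S/(1-\lambda)$ more action than the extremal instanton.

For $a<1$, $\kappa_0$ starts at zero and tends to $1/(1-\lambda^{2p})>1$. The minimum of $D_0-S_0$ is therefore attained where $\kappa_0=1$, at a smooth wormhole instanton of [3,4]. By (11), no other instanton in our class has smaller action. For $a=0$ and $S>\pi q^2$, eliminating $\theta$ gives

$$I\ \ge\ \frac{(\pi q^2+\lambda S)^2}{(1-\lambda^2)S}\ \ge\ \frac{4\pi q^2\lambda}{1-\lambda^2}.$$

For $a=0$ and $S\le\pi q^2$, the extremal limit of (11) gives $D\geq D_{ext}$, and the final bound still holds.

In every case the least action at fixed $S$ grows at least linearly at large $S$. The sum over areas of the largest available weight therefore converges. For $a\ge1$,

$$\int_0^\infty dS\ \sup e^{-I}\ \le\ \frac{1-\lambda}{\lambda}\exp\Big(-\frac{2\pi q^2}{1-\lambda}\Big), \tag{29}$$

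with equality at $a=1$. This holds for all $qB<p$. By contrast, the test particle weight $e^{S-\pi M^2/qB}$ gives a divergent sum once $qB>1/4$. At $a=1$ the backreaction factor $1-qB$ in (28) is what removes that divergence.

The limits of the argument should be kept in mind. It bounds the classical exponent of each instanton. It does not bound fluctuation determinants or the number of distinct instantons, and so does not settle the questions about quantum effects deep in the throat raised in [5,9]. We assumed axial symmetry, a single black hole on each side, and nonnegative energy density. Infinite throats enter only as limits. Rotation and electric fields are allowed by (5), but for nonstatic solutions the least-area property remains a hypothesis.

To summarize, the Ernst solution has the smallest action at given charge, field and entropy among all the configurations considered here. The finite exponent found in [1] is thus more than a property of one model of the throat. Within this class, no amount of classical structure can bring the action of a remnant below that of the dominant Ernst instanton. We do not know whether the same is true without axial symmetry, where the reduction to a two-dimensional problem is lost.

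&nbsp;

**References**

[1] T. Banks, M. O'Loughlin and A. Strominger, "Black hole remnants and the information puzzle," hep-th/9211030.

[2] G. W. Gibbons and K. Maeda, Nucl. Phys. B298 (1988) 741; D. Garfinkle, G. T. Horowitz and A. Strominger, Phys. Rev. D43 (1991) 3140.

[3] D. Garfinkle and A. Strominger, Phys. Lett. B256 (1991) 146; D. Garfinkle, S. B. Giddings and A. Strominger, Phys. Rev. D49 (1994) 958.

[4] F. Dowker, J. P. Gauntlett, D. A. Kastor and J. Traschen, "Pair creation of dilaton black holes," hep-th/9309075.

[5] F. Dowker, J. P. Gauntlett, S. B. Giddings and G. T. Horowitz, "On pair creation of extremal black holes and Kaluza-Klein monopoles," hep-th/9312172.

[6] S. W. Hawking, G. T. Horowitz and S. F. Ross, "Entropy, area, and black hole pairs," gr-qc/9409013.

[7] J. D. Brown, "Black hole pair creation and the entropy factor," gr-qc/9412018; O. J. C. Dias, hep-th/0410294.

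[8] C. G. Wells, "Extending the black hole uniqueness theorems," I and II, gr-qc/9808044, gr-qc/9808045.

[9] S. B. Giddings, "Why aren't black holes infinitely produced?," hep-th/9412159.

[10] S. Dain, J. Diff. Geom. 79 (2008) 33; R. Schoen and X. Zhou, Ann. Henri Poincaré 14 (2013) 1747.

[11] G. W. Gibbons and G. Holzegel, Class. Quantum Grav. 23 (2006) 6459; M. Khuri, B. Sokolowsky and G. Weinstein, "A Penrose-type inequality with angular momentum and charge for axisymmetric initial data," arXiv:1902.00501.

[12] OpenAI, "The Kerr–Newman Penrose inequality for axisymmetric electrovacuum exteriors," preprint (2026), github.com/openai/math.

[13] K. Hong and E. Teo, Class. Quantum Grav. 20 (2003) 3269.

[14] R. Emparan and E. Teo, Nucl. Phys. B610 (2001) 190.

[15] C. Mantoulidis and R. Schoen, Class. Quantum Grav. 32 (2015) 205002.

[16] A. Beurling, Acta Math. 90 (1953) 117; E. Wegert, *Nonlinear Boundary Value Problems for Holomorphic Functions and Singular Integral Equations* (Akademie Verlag, 1992).

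[17] G. Alessandrini and V. Nesi, "Univalent σ-harmonic mappings," Arch. Rational Mech. Anal. 158 (2001) 155.

[18] G. J. Galloway, Commun. Math. Phys. 151 (1993) 53; see also S. Brendle, Publ. Math. IHÉS 117 (2013) 247.
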